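\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\get}[1]{\mathtt{get}_{#1}}
\newcommand{\rel}[1]{\mathtt{rel}_{#1}}
\newcommand{\spawn}[1]{\mathtt{spawn}(#1)}
\newcommand{\new}{\mathtt{new}}
\newcommand{\nop}{\mathtt{nop}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\Proc}{\mathit{Proc}}
\newcommand{\Glob}{\mathit{Glob}}
\newcommand{\Loop}{\mathit{Loop}}
\newcommand{\lett}{\mathit{alph}}
\newcommand{\free}{\mathit{free}}
\newcommand{\held}{\mathit{held}}
\newcommand{\pinit}{p_{\mathit{init}}}
\newcommand{\Aa}{\mathcal{A}}
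\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\PTIME}{\textsc{Ptime}}
\newcommand{\EXPTIME}{\textsc{Exptime}}

\title{The decidability frontier for lock-sharing systems\\ with shared state and non-nested locks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic lock-sharing systems model recursive programs that create threads and locks.
Their fair executions can be checked against regular tree properties, provided that locks are nested and threads share no data.
We study how far these two assumptions can be lifted.
We add objects of an arbitrary finite deterministic data type, global or created at run time, and we let critical sections cross each other.
We show that verification, including liveness under strong fairness, is decidable under four conditions: the data type is \emph{tame}, a property that can be tested in polynomial time; chains of crossing critical sections have bounded length; only global locks cross; and objects created at run time are not accessed under a lock.
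No bound is imposed on executions.

Dropping any one of the conditions makes the problem undecidable.
In particular we obtain a classification of all finite deterministic data types, which answers a question of Mascle, Muscholl and Walukiewicz.
The decidable case is 2-\EXPTIME-complete, and in \PTIME\ when its parameters are fixed.
\end{abstract}

\section{Introduction}

Programs use locks in order to protect data.
Yet the decidable models of recursive programs with locks usually leave the data out, since two pushdown processes with a lock and a shared variable can simulate a Turing machine.
Most of these models also require \emph{nested} locking, where locks are released in the reverse order of their acquisition.

We start from the dynamic lock-sharing systems (DLSS) of Mascle, Muscholl and Walukiewicz~\cite{MMW23}.
These are pushdown processes that spawn other processes and pass them locks, old or new.
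An execution leaves behind a possibly infinite tree, its \emph{limit configuration}.
For nested locks, it is shown in~\cite{MMW23} that one can decide whether the limit configuration of some fair run satisfies a given regular property.
That paper ends by asking how shared state can be added to the model without losing decidability for pushdown processes.

We answer this question for all finite deterministic data types, and we find at the same time how much nesting is needed.
In our model processes share locks and objects.
Both can be \emph{global}, or \emph{local}, meaning created during the run and in unbounded number.
We prove that verification is decidable when
\begin{enumerate}
\item the type of the objects is \emph{tame},
\item chains of crossing critical sections have bounded length,
\item only critical sections of global locks cross, and
\item local objects are not accessed inside critical sections.
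\end{enumerate}
These are conditions on the program.
All its runs are taken into account, however many context switches they have.

None of the conditions can be dropped.
For the second one this is known~\cite{KIG05}.
We show that \emph{every} type that is not tame makes reachability undecidable for two processes and one lock.
We also show that every kind of crossing that involves a local lock leads to undecidability, and that so does accessing local objects of any non-trivial type under a lock.

Roughly, a type is tame if operations that can be repeated forever can also be reordered without changing a response and without merging two recurring values.
Write-once cells, latches and grow-only sets are tame.
The frontier is not a matter of how often an object is read.
Take a counter with values $0,1,2$ that processes increment and decrement blindly, and that is read only once, at the end.
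Verification is decidable if the counter wraps around, and undecidable if it saturates.
\medskip

\emph{Outline of the paper.}
As in~\cite{MMW23}, the goal is a tree automaton for limit configurations of fair runs.
The construction there rests on an order on the locks that are never released.
This is no longer enough, as the value of an object may depend on how the operations of unboundedly many processes are interleaved.

Our first step concerns finite pieces of runs.
We show that each of them can be rearranged, without changing its outcome, so that every subtree of the configuration is entered a bounded number of times (Proposition~\ref{prop:narrow}).
The bound holds for all subtrees simultaneously.
Objects are handled by an exchange property of tame types (Lemma~\ref{lem:exchange}), and crossing locks by an induction on the number of global locks (Lemma~\ref{lem:peel}).

The second step passes to infinite runs.
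We cut a run into finite \emph{epochs}, so long that every lock and object matters only in the epoch of its creation and in the next one.
This yields a characterization of limit configurations (Lemma~\ref{lem:limit}) in which the only infinitary requirement is that epochs are finite.
A B\"uchi tree automaton can check it (Proposition~\ref{prop:automaton}), and the upper bounds of Theorem~\ref{thm:main} follow.
\medskip

\emph{Related work.}
Reachability is undecidable for two pushdown processes with rendez-vous~\cite{Ram00} or with unrestricted locks, and decidable with nested locks~\cite{KIG05}.
Process creation was introduced in~\cite{BMT05} and combined with finitely many nested locks in~\cite{LMW09}.
Lock creation is treated in~\cite{YTK16,Ken22} for reachability and in~\cite{MMW23} for liveness.
Joins are added in~\cite{GLMSW11}.
A join outside critical sections can be modeled by polling a write-once cell, but joins inside critical sections are not covered by our results.

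Bounded lock chains are due to Kahlon~\cite{Kah09,Kah11}, who uses them to bound context switches for pairs of pushdown processes.
Our main theorem extends decidability under this condition to unboundedly many processes and to regular tree properties, in the presence of lock creation and data.
Contextual locking~\cite{CMV12,LMSW13} ties locks to the call stack, and is incomparable with the conditions studied here.
The idea of moving initial releases to the front of a run, used in Lemma~\ref{lem:peel}, comes from the release and acquisition structures for nested locks~\cite{LMW09,NML13}.

Shared state is most often handled by restricting runs, for example by bounding context switches~\cite{QR05,ABQ11,BMTZ21}.
Mascle's thesis~\cite{Mas24} considers a restriction of this kind for DLSS with variables.
Our measure on runs, and the lists of summaries kept by our automaton, follow the bounded interfaces of Bouajjani, Emmi and Parlato~\cite{BEP11}.
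There the bound defines an under-approximation, whereas we prove that nothing is lost.
A different route keeps read/write registers, but gives up locks and process identities~\cite{Hag11,MSW17}.

Tameness corresponds to the classical variety $\mathbf{DS}$ of finite monoids~\cite{Alm94}.
The closest algebraic work is that of Amarilli and Paperman~\cite{AP18}, who ask whether given words have an interleaving in a fixed regular language.
They prove a dichotomy between NL and NP-completeness for counter-free semiautomata, with strict alternation as the source of hardness, and tractability for groups.
Reordering long words under a finite monoid is also the subject of~\cite{CGP13}.
\medskip

\emph{Structure of the paper.}
Section~\ref{sec:defs} defines the model and states the results.
The upper bounds are proved in Sections~\ref{sec:rearrange} to~\ref{sec:automaton}, and the lower bounds in the appendix.

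\section{Definitions and results}\label{sec:defs}

Word automata in this paper are finite and deterministic, with a partial transition function.
We write $p\cdot w$ for the state reached from $p$ on $w$, and call $w$ \emph{legal from $p$} if this state is defined.
An infinite word is legal if its prefixes are.
The set of letters of $w$ is $\lett(w)$.

A \emph{data type} $T$ has finite sets of values $V$, operations $O$ and responses $R$, an initial value, and a total function $V\times O\to R\times V$.
We assume that $T$ is minimal: all values are reachable, and any two values give different responses to some sequence of operations.
We view $T$ as an automaton with states $V$ over the alphabet $\Gamma=O\times R$.
A \emph{lock} is the automaton with initial value $\free$, a transition $\get{}$ from $\free$ to $\held$, and a transition $\rel{}$ back.

A \emph{system} $\Ss$ over $T$ has a finite set $\Proc$ of process names, with an initial one $\pinit$.
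Each $p\in\Proc$ has a finite set $\Var(p)$ of lock variables and object variables.
All these sets contain a common set $\Glob$ of \emph{global} variables.
The instructions of $p$ are:
\begin{itemize}
\item $\nop$, and $\get{x}$, $\rel{x}$ for a lock variable $x$;
\item \emph{accesses}: finite words of pairs $(x,\gamma)$, with $x$ an object variable and $\gamma\in\Gamma$. An access is executed atomically, and only if the responses are the indicated ones;
\item $\spawn{q,\theta}$, where $\theta:\Var(q)\to\Var(p)\cup\{\new\}$ preserves sorts, is the identity on $\Glob$, and takes no value other than $\new$ twice.
\end{itemize}
The code of $p$ is a pushdown automaton $\Aa_p$ whose rules carry instructions.
The \emph{head} of a rule, or of a configuration of $\Aa_p$, consists of its control state and top stack symbol.
We make two sanity assumptions.
Along every computation of $\Aa_p$ the instructions $\get{x}$ and $\rel{x}$ alternate, starting with $\get{x}$.
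Moreover, objects do not block: if some rule with a given head carries an access then, whatever the values of the objects, some rule with this head carries a legal access.
So a process must be ready for all responses, although it may halt after one it dislikes.
The DLSS of~\cite{MMW23} are the systems without objects and global variables.
Figure~\ref{fig:example} shows an example with both.

\begin{figure}[t]
\begin{align*}
\mathit{task}(z):\quad&\text{or}\begin{cases}
\get{in};\ \get{log};\ \rel{in};\ \mathit{count}.\text{inc};\ \rel{log};\ z.\text{put}(\text{result})\\
\spawn{\mathit{merge},z,\new,\new}
\end{cases}\\
\mathit{merge}(z,x,y):\quad&\spawn{\mathit{task},x};\ \spawn{\mathit{task},y};\ \text{poll $x$ and $y$ until set};\ z.\text{put}(x\wedge y)
\end{align*}
\caption{A parallel evaluation. Results travel through local write-once cells $x,y,z$. The global locks $\mathit{in}$ and $\mathit{log}$ are taken hand over hand, and protect a global modular counter that is read at the end.}
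\label{fig:example}
\end{figure}

An \emph{unfolding} of $\Ss$ is a finite or infinite tree $\tau\subseteq\{0,1\}^*$.
Every node is labeled by a head.
Inner nodes, called \emph{events}, are also labeled by a rule.
An event has a left child, and it has a right child exactly when its instruction is a spawn.
The leftmost path from the root spells a computation of $\Aa_{\pinit}$ from its initial configuration.
The same holds for $\Aa_q$ and the leftmost path from the right child of an event $\spawn{q,\theta}$.
These paths are the \emph{processes} of $\tau$.
A node is \emph{below} $\nu$ if it is $\nu$ or a descendant of $\nu$.

At every node the variables denote \emph{resources}, that is, locks and objects.
The variables of the root denote distinct fresh resources.
A left child keeps the resources of its parent.
At the right child of $\spawn{q,\theta}$, a variable $y$ denotes the resource that $\theta(y)$ denotes at the parent, or a fresh one if $\theta(y)=\new$.
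A resource is \emph{born} at the node where it is fresh.
It is \emph{global} if it is denoted by a global variable and \emph{local} otherwise; this is its \emph{kind}.
The nodes where a resource is visible form a connected set.
So a resource used both below $\nu$ and elsewhere is visible at $\nu$.

The \emph{projection} of a sequence of events on a resource is the word of letters that these events apply to it.
A \emph{run} with \emph{limit configuration} $\tau$ is a finite or infinite sequence that lists every event of $\tau$ once, after its ancestors, and whose projection on every resource is legal from the initial value.
After a prefix of a run, a process is \emph{enabled} if some rule for its current head has an instruction that is legal for the current values.
A run is \emph{fair} if every process that is enabled infinitely often moves infinitely often.
Here the last situation of a finite run counts as repeated forever.
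This is the strong process fairness of~\cite{MMW23}, and as observed there it depends only on the tree.
Call a lock \emph{ultimately held} if $\tau$ has a finite, odd number of operations on it.

\begin{lemma}\label{lem:fair}
A run is fair if and only if at every leaf of its limit configuration, every rule for the head of the leaf acquires a lock that is ultimately held.
\end{lemma}
\begin{proof}
Leaves correspond to processes that move finitely often.
If the head of a leaf has a rule that is not a $\get{}$, then by the sanity assumptions the process stays enabled.
Otherwise it is enabled infinitely often exactly when one of the finitely many requested locks is free infinitely often, that is, not ultimately held.
\end{proof}

\begin{definition}[Verification problem]
Given a system $\Ss$ and a nondeterministic parity tree automaton $\Bb$, decide whether $\Bb$ accepts the limit configuration of some fair run of $\Ss$.
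\end{definition}

Reachability, deadlock and starvation are all instances of this problem~\cite{MMW23}.
\medskip

\noindent\textbf{Data types.}
The following property separates the decidable types from the undecidable ones.

\begin{definition}
An automaton is \emph{tame} if the following holds for all states $p,q$, possibly equal.
If $p\cdot w=p$ and $q\cdot w=q$, then for every $u\in\lett(w)^*$ the states $p\cdot u$ and $q\cdot u$ are defined, and they are distinct when $p\neq q$.
\end{definition}

Tameness of $\Aa$ can be tested in polynomial time.
For every pair $(p,q)$, collect the letters occurring inside its strongly connected component in $\Aa\times\Aa$, and search from $(p,q)$ using these letters.

A type whose only simple cycles are self-loops is tame.
Examples are write-once cells, one-shot test-and-set bits, count-down latches and finite grow-only sets.
Tame objects can also change value unboundedly often.
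A register, or a counter modulo $m$, is tame if updates return nothing and the content can be read only after an operation that freezes it.
The counter that saturates at $0$ and $2$ is not tame even then: ``increment, decrement'' fixes $0$ and $1$, and ``decrement'' merges them.
An ordinary register is not tame either, as ``write $0$, read $0$, write $1$, read $1$'' is a loop while ``write $0$, read $1$'' is illegal.

\begin{remark}\label{rem:product}
Several objects together form a product automaton, in which each letter acts on one component.
A product of tame automata is tame, by applying the definition in each component.
For the same reason it is no loss to work with a single type.
In algebraic terms, an automaton is tame if and only if its transition monoid satisfies $(w^\omega uw^\omega)^\omega=w^\omega$ for all $u\in\lett(w)^*$, so belongs to $\mathbf{DS}$.
We will not use this fact.
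\end{remark}

\begin{theorem}\label{thm:types}
If $T$ is not tame then the verification problem over $T$ is undecidable.
This holds already for reachability of a control state, with two pushdown processes, one lock, a fixed number of global objects, and accesses that consist of a single operation.
\end{theorem}

The proof extracts from $T$ a gadget that forces two processes to take turns.
\medskip

\noindent\textbf{Lock usage.}
A \emph{section} of a computation extends from a $\get{x}$ to the next $\rel{x}$, or over the whole rest of the computation if there is no such release.
Section $S$ \emph{crosses} section $S'$ if $S'$ starts inside $S$, and $S$ ends with a release inside $S'$, where $S\neq S'$.
A \emph{chain} is a sequence of sections, each crossing the next.
A system is \emph{nested} if no computation has a crossing.
With chains of unbounded length, reachability is undecidable for two pushdown processes and finitely many locks~\cite{KIG05}.
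Local resources bring further obstacles.

\begin{theorem}\label{thm:usage}
The verification problem is undecidable in each of the following cases, even for finite-state processes with a fixed number of variables.
\begin{enumerate}
\item[(a)] There are no objects, chains have at most two sections, and in every crossing a lock of kind $k$ crosses a lock of kind $k'$. Here $(k,k')$ is any fixed pair other than (global, global).
\item[(b)] The system is nested, $T$ is any fixed type with at least two values, and local objects may be accessed inside sections of locks of one fixed kind.
\end{enumerate}
\end{theorem}

Our main result says that once these obstacles are excluded, the problem is decidable.

\begin{definition}
A system is \emph{$c$-disciplined} if in every computation of every $\Aa_p$:
\begin{description}
\item[D1] every chain has at most $c$ sections;
\item[D2] if a section crosses another one, then both locks are global;
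\item[D3] no access inside a section involves a local object.
\end{description}
\end{definition}

Global objects can be accessed anywhere, and local locks can be nested inside or around any sections.
We write $g$ for the number of global locks.
We write $r$ and $d$ for the maximal numbers of lock variables and of object variables of a process, global ones included.

\begin{theorem}\label{thm:main}
The verification problem for $c$-disciplined systems over tame types is 2-\EXPTIME-complete, when $c$ and the type are part of the input.
It is \EXPTIME-complete for a fixed tame type and fixed bounds on $c$, $g$ and $d$.
It is in \PTIME\ if $r$ and the number of priorities of $\Bb$ are bounded too.
\end{theorem}

A nested system whose objects are all global is $1$-disciplined.
So Theorems~\ref{thm:types} and~\ref{thm:main} classify the shared state that can be added to nested DLSS.

\begin{corollary}
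Verification of nested pushdown DLSS extended with global objects of type $T$ is decidable if and only if $T$ is tame.
The same holds if processes may also create objects of type $T$ and access them outside sections.
\end{corollary}

\section{Rearranging runs}\label{sec:rearrange}

Until the end of Section~\ref{sec:automaton} we fix a $c$-disciplined system over a tame type.

A \emph{weak run} is defined as a run, except that nothing is required of the projections on global objects.
Let $\sigma$ be a finite factor of a weak run.
A permutation of $\sigma$ is \emph{weakly equivalent} to $\sigma$ if it lists ancestors before descendants, and it takes every lock and every local object legally from its value before $\sigma$ to its value after $\sigma$.
For a factor of a run, the permutation is \emph{equivalent} if this holds for global objects too.
Replacing a factor by a (weakly) equivalent one gives a (weak) run with the same limit configuration.

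A \emph{visit} to a node $\nu$ in a sequence of events is a maximal non-empty factor consisting of events below $\nu$.
The \emph{width} of the sequence is the maximal number of visits to a node.
The width of a concatenation is at most the sum of the widths, and passing to a subsequence does not increase the width.
Put
\[
N=(3|V|^{3d})^{d|\Gamma|+1},\qquad K=4(2r+1)(4c+5)^gN^2 .
\]

\begin{proposition}\label{prop:narrow}
Every finite factor of a run is equivalent to one of width at most $K$.
\end{proposition}

We begin with objects.
Reordering one piece of a word may change the resulting value.
The next lemma says that among many proposed reorderings, some can be made together without effect.

\begin{lemma}\label{lem:exchange}
Consider a tame automaton with at most $n$ states and $k$ letters, and let $m\geq(3n^3)^{k+1}$.
Let $f_1\cdots f_m$ be legal from $p$, and let $f'_i$ be a permutation of the word $f_i$ for every $i$.
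There is a non-empty set $I$ such that replacing $f_i$ by $f'_i$ for all $i\in I$ gives a word leading from $p$ to $p\cdot f_1\cdots f_m$.
\end{lemma}
\begin{proof}
Let $L=3n^3$.
Among $L^{j+1}$ consecutive words $f_i$ using at most $j$ letters in total, there are $L$ consecutive non-empty groups of words that all have the same alphabet.
Indeed, split the words into $L$ groups of equal size.
Either every group uses all the letters, or we continue by induction on $j$ in a group that uses fewer.

Take such $L$ groups, with alphabet $A$.
As $L\geq (n+1)n^2+n$, they contain a factor
\[
s_0\,h_1\,s_1\,h_2\cdots h_n\,s_n
\]
where each $s_i$ consists of $n^2$ groups and each $h_i$ of one group.
Let $Q_i$ be the set of all states of the form $q\cdot s_i$.

We claim that every $u\in A^*$ is defined and injective on $Q_i$.
Let $q\cdot s_i$ and $q'\cdot s_i$ be in $Q_i$, and follow the pair $(q,q')$ along $s_i$.
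At two of the $n^2+1$ group boundaries we see the same pair, which is thus fixed by a word with alphabet $A$.
The rest of $s_i$ followed by $u$ is a word over $A$.
By tameness it is defined on both components of this pair, and keeps them distinct if they are.
This proves the claim.

Let $h'_i$ be $h_i$ with all its words $f_t$ replaced by $f'_t$.
By the claim, $\varphi_i(q)=q\cdot h'_is_i$ is a total injective map from $Q_{i-1}$ to $Q_i$.
Let $p_i\in Q_i$ be the state reached after $s_i$ when reading the original word from $p$.
Two of the $n+1$ states $\varphi_n\circ\dots\circ\varphi_{i+1}(p_i)$, for $0\le i\le n$, are equal, say for $i<j$.
By injectivity $\varphi_j\circ\dots\circ\varphi_{i+1}(p_i)=p_j$.
So we can take for $I$ the indices of the words in $h_{i+1},\dots,h_j$.
\end{proof}

By Remark~\ref{rem:product} the lemma applies with $m=N$ to the product of at most $d$ objects.

We turn to locks, which are not tame.
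Let $\sigma$ be a finite or infinite factor of a weak run.
A section is \emph{inner} if it has a release, and both its acquisition and its release are in $\sigma$.
A lock operation of $\sigma$ is \emph{loose} if it is not an end of an inner section.
The projection of $\sigma$ on a lock consists of at most one loose release, then the pairs $\get{}\,\rel{}$ of inner sections, and then at most one loose acquisition.

The \emph{blocks} of $\sigma$ are the classes of the finest partition of its events in which every inner section lies within a class.
A block is a piece of a single process.
It is either one event, or the union of its maximal inner sections.
These form a chain, so blocks are finite by D1.
We call $\sigma$ \emph{serial} if every block is a factor of $\sigma$ and every loose operation is a block on its own.

\begin{lemma}\label{lem:peel}
Every finite or infinite factor $\sigma$ of a weak run can be permuted into a sequence $\sigma^-\sigma^0\sigma^+$ that lists ancestors before descendants, has the same projections on locks and on local objects, and satisfies the following:
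\begin{enumerate}
\item $\sigma^-$ is finite, $\sigma^0$ is serial, and $\sigma^+$ is empty unless $\sigma$ has a loose acquisition of a global lock;
\item each of $\sigma^-$ and $\sigma^+$ is a concatenation of at most $2c+2$ \emph{small} factors, where a factor is small if it is a single event or operates on fewer global locks than $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a block \emph{critical} if it contains a loose operation on a global lock.
If a loose operation lies in an inner section $S$, then its own section crosses $S$ or is crossed by $S$.
So by D2 a loose operation in a block with several events is on a global lock, and the block is critical.

\smallskip\noindent\emph{Claim.}
Let $\pi$ be a factor of a weak run that consists of events of $\sigma$ and contains a block $B$.
If $B$ contains a loose acquisition $\gamma$ of a global lock and $\pi$ starts with the first event of $B$, then $\pi$ is a concatenation of at most $2c+2$ small factors.
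The same holds if $B$ contains a loose release of a global lock and $\pi$ ends with the last event of $B$.
\smallskip

The two statements are symmetric, and we prove the first.
Let $S_1,\dots,S_m$, with $0\le m\le c$, be the maximal inner sections of $B$ that start before $\gamma$.
Let $\gamma_1,\dots,\gamma_m$ be their acquisitions, and write $\pi=\gamma_1\pi_1\cdots\gamma_m\pi_m\,\gamma\,\pi'$.
Each $S_i$ crosses the next one, and $S_m$ crosses the section of $\gamma$.
Hence the lock of $S_i$ is global, and it is held throughout $\pi_i$.
The lock of $\gamma$ is held throughout $\pi'$.
So all the displayed factors are small, as claimed.

Call a block \emph{early} if it contains a loose release or precedes one in the same process, and \emph{late} otherwise.
Only finitely many locks are held when $\sigma$ starts, so there are finitely many early blocks.

Suppose first that some early block $B$ contains a loose acquisition $\gamma$.
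Its process has a loose release $\delta$ in $B$ or after $B$.
If $\delta$ comes after $\gamma$ then their sections cross, and otherwise both events are in $B$.
In either case both locks are global.
Cut $\sigma$ as $\sigma^-\sigma^+$ just before the first event of $B$, and let $\sigma^0$ be empty.
The factor $\sigma^-$ is small, since it does not operate on the lock of $\delta$.
The claim applies to $\sigma^+$.

Suppose now that all loose acquisitions are in late blocks.
Let $\prec$ be the order on blocks that puts first the early blocks, sorted by their \emph{last} events, and then the late blocks, sorted by their \emph{first} events.
Define:
\begin{itemize}
\item $\sigma^-$: the events of all blocks up to the $\prec$-last critical early block, in the order of $\sigma$;
\item $\sigma^+$: the events of all blocks from the $\prec$-first critical late block on, in the order of $\sigma$;
\item $\sigma^0$: the remaining blocks, one after another, in the order $\prec$.
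\end{itemize}
The first two sequences are empty if the critical block in question does not exist.
If $\sigma^+$ is non-empty then $\sigma^0$ is finite.
The new sequence has the following property:
\begin{quote}
$(*)$ if $e$ precedes $e'$ in $\sigma$, and the block of $e$ is equal to or $\prec$-smaller than that of $e'$, then $e$ still precedes $e'$.
\end{quote}

Let $e$ be the parent of $e'$, with both in $\sigma$ but in different blocks $B$ and $B'$.
If $B'$ is early then its process holds a lock when $\sigma$ starts, so it was spawned before $\sigma$.
Thus $B$ is an earlier block of the same process, and $B\prec B'$.
If $B'$ is late then $B\prec B'$ as well, since $B$ starts before $B'$.
By $(*)$ ancestors come first.

An early block lies inside the section of a loose release.
So by D3 an access to a local object is a late block on its own, and by $(*)$ these accesses keep their order.

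Consider the projection on a lock.
The two ends of an inner section are still adjacent in it, because they lie in one block.
A loose release $\delta$ is still first.
Indeed, if its block is critical then $\delta$ is in $\sigma^-$, which comes first and keeps the order of $\sigma$.
Otherwise $\delta$ is a block on its own, every other block operating on the lock ends after $\delta$, and $(*)$ applies.
Symmetrically, a loose acquisition is still last: either it is in $\sigma^+$, or it is a late block on its own and every other block operating on the lock starts before it.
So the projection is unchanged.

Finally, $\sigma^0$ is serial as it has no critical block, and the claim applies to $\sigma^-$ and $\sigma^+$.
\end{proof}

\begin{corollary}\label{cor:serial}
Every finite factor of a weak run is weakly equivalent to a concatenation of at most $(4c+5)^g$ serial factors.
\end{corollary}
\begin{proof}
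We show the bound $(4c+5)^a$ for factors operating on at most $a$ global locks.
Single events are serial.
If $a=0$ there is no critical block, and the construction above gives $\sigma^0$ alone.
Otherwise Lemma~\ref{lem:peel} gives one serial factor and at most $4c+4$ small ones, to which we apply the induction hypothesis.
\end{proof}

The next lemma deals with all local objects at once.
The difficulty is that reducing the number of visits to one node should not create visits to others.

\begin{lemma}\label{lem:serial}
Every finite serial factor of a weak run is weakly equivalent to one of width at most $2(2r+1)N$.
\end{lemma}
\begin{proof}
A node $\mu$ \emph{separates} two events if exactly one of them is below $\mu$.
The \emph{cost} of a sequence is the sum, over all pairs of adjacent events, of the number of nodes separating them.
Among the serial permutations weakly equivalent to the given factor choose one, $\sigma$, of minimal cost.
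Suppose that a node $\nu$ has $m>2(2r+1)N$ visits $x_1,\dots,x_m$, and write
\[
\sigma=y_0\,x_1\,y_1\cdots x_m\,y_m .
\]
A block is a downward path.
So a block with events on both sides contains $\nu$, which is then the first event of $x_1$.
Therefore $y_1,x_2,y_2,\dots$ all consist of whole blocks.
For $1\le j\le(2r+1)N$ let
\[
f_j=y_{2j-1}\,x_{2j}\,y_{2j}\,x_{2j+1},\qquad f'_j=x_{2j}\,y_{2j-1}\,y_{2j}\,x_{2j+1}.
\]
There are at most $2r$ loose operations on locks visible at $\nu$, so some $N$ consecutive factors $f_j$ contain none.
Apply Lemma~\ref{lem:exchange} to these factors and to the product of the local objects visible at $\nu$.
Let $\sigma'$ be obtained by replacing $f_j$ by $f'_j$ for all $j$ in the resulting non-empty set $I$.

The sequence $\sigma'$ is serial.
It lists ancestors first: an ancestor of an event of $x_{2j}$ that is not below $\nu$ is an ancestor of $\nu$, so it precedes $x_1$.
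A resource not visible at $\nu$ is used on one side only, so its projection is unchanged.
For a lock visible at $\nu$ and $j\in I$, every block of $f_j$ projects to a word in $(\get{}\,\rel{})^*$, so the projection is again unchanged.
The local objects visible at $\nu$ end with the same values by the choice of $I$.
Thus $\sigma'$ is weakly equivalent to $\sigma$.

It remains to see that the cost has decreased.
Each replacement turns a factor $x'\,y\,x\,y'$ into $x'\,x\,y\,y'$, where the four words are non-empty, the events of $x',x$ are below $\nu$, and those of $y,y'$ are not.
Only three junctions change, and different replacements concern different junctions.
Fix a node $\mu$.
\begin{itemize}
\item Suppose that $\mu$ is not below $\nu$.
Then it separates no two events below $\nu$.
It does not separate the new junction $x'|x$, and it separates $x|y$ exactly when it separated $x'|y$.
If it separates $y|y'$ then it separated $y|x$ or $x|y'$.
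\item Suppose that $\mu$ is below $\nu$.
Then it does not separate $y|y'$, and it separates $x|y$ exactly when it separated $x|y'$.
If it separates $x'|x$ then it separated $x'|y$ or $y|x$.
\end{itemize}
So the contribution of no node increases, while that of $\nu$ drops from $3$ to $1$.
This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:narrow}]
By Corollary~\ref{cor:serial} and Lemma~\ref{lem:serial}, every finite factor of a run is \emph{weakly} equivalent to one of width at most $K_1=2(2r+1)(4c+5)^gN$.
We have to restore the global objects.

Among all concatenations $\sigma_1\cdots\sigma_t$ that are equivalent to the given factor, and in which every $\sigma_i$ has width at most $K_1$, choose one with minimal $t$.
One exists, since single events have width $1$.
Suppose that $t\geq 2N$.
For $j\le N$ let $f_j=\sigma_{2j-1}\sigma_{2j}$, and let $f'_j$ be weakly equivalent to $f_j$ and of width at most $K_1$.
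By Lemma~\ref{lem:exchange}, applied to the product of the global objects, we can replace a non-empty set of the $f_j$ by the $f'_j$ and keep equivalence.
This decreases $t$.
Hence $t<2N$, and the width is at most $2NK_1=K$.
\end{proof}

For two processes, width $K$ means at most $2K$ context switches.
So the types in Theorem~\ref{thm:main} are decidable because bounded context switching is complete for them, and by Theorem~\ref{thm:types} no type is decidable for another reason.

\section{Characterizing limit configurations}\label{sec:limit}

A fair infinite run has in general infinite width.
We will apply Proposition~\ref{prop:narrow} to finite pieces of it, chosen so that they can be recognized in the tree.

An \emph{epoch function} on an unfolding $\tau$ is a map $e:\tau\to\mathbb N$ that is $0$ at the root, grows by $0$ or $1$ from a node to each child, and takes every value finitely often.
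An \emph{anchor} is the root, or a node whose epoch exceeds that of its parent.
The path from the root to a node of epoch $i$ contains exactly one anchor of each epoch $j\le i$.
The \emph{cluster} of an anchor $\eta$ is the set of events of epoch $e(\eta)+1$ below $\eta$.
The events of epoch $0$ form one more cluster.
So clusters are finite and partition the events.
A \emph{schedule} gives for every cluster an enumeration that lists ancestors before descendants.

Consider a resource $x$ born at a node $\kappa$ of epoch $i$.
All events using $x$ are below $\kappa$.
So those of epoch $i$ lie in a single cluster, and the same holds for those of epoch $i+1$.
A schedule thus determines the word $u_x$ of letters applied to $x$ during these two epochs.
We say that $x$ is \emph{old} in the epochs after $i+1$.

For a value $v$ of an object, let $\Loop(v)$ be the set of letters that occur on cycles through $v$.
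Some single word $w$ with $v\cdot w=v$ contains all of them.
By tameness, every word over $\Loop(v)$ is legal from $v$.

\begin{lemma}\label{lem:limit}
An unfolding $\tau$ is the limit configuration of a fair run if and only if it has an epoch function and a schedule such that:
\begin{description}
\item[F1] For every resource $x$, the word $u_x$ leads legally from the initial value to some value $v_x$.
\item[F2] The letters applied to an old object $x$ belong to $\Loop(v_x)$.
\item[F3] The projection of a cluster on a lock $x$ that is old in its epoch is empty if $v_x=\held$, and belongs to $(\get{}\,\rel{})^*$ if $v_x=\free$.
\item[F4] At every leaf, every rule for its head acquires a lock $x$ with $v_x=\held$.
\end{description}
Moreover, the schedule can then be chosen so that every enumeration has width at most $K$.
\end{lemma}
\begin{proof}
Suppose that the conditions hold.
List the clusters one after another, by increasing epochs, and enumerate each according to the schedule.
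Every event appears, since epochs are finite.
The parent of an event is in the same cluster or in an earlier epoch, so ancestors come first.
The projection on a resource $x$ starts with $u_x$, which is legal by F1.
The rest is legal from $v_x$ by F2 or F3.
So we have a run.
By F3 the locks with $v_x=\held$ are ultimately held, so the run is fair by F4 and Lemma~\ref{lem:fair}.

Conversely, take a fair run with limit configuration $\tau$.
If it is empty then the root is a leaf without rules, and the conditions hold trivially.
Otherwise, say that an object has \emph{settled} at some position if from there on its value stays in one strongly connected component of $T$.
Every object eventually settles.
If it has settled and its current value is $v$, then all letters applied to it later are in $\Loop(v)$.

Write the run as $\pi\sigma$, where $\pi$ is finite and non-empty, contains every acquisition of a global lock that is never released, and is long enough for all global objects to have settled.
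Apply Lemma~\ref{lem:peel} to $\sigma$.
By the choice of $\pi$, the part $\sigma^+$ is empty.
The weak run $\pi\sigma^-\sigma^0$ is a run: a global object with value $v$ after $\pi$ receives afterwards only letters from $\Loop(v)$, and these are legal in any order.

Put $\rho_0=\pi\sigma^-$.
We cut the serial factor $\sigma^0$, between its blocks, into finite and possibly empty factors $\rho_1,\rho_2,\dots$.
The events of $\rho_i$ get epoch $i$, and each leaf of $\tau$ gets the epoch of its parent.
Having defined $\rho_i$, we take $\rho_{i+1}$ so long that at its end:
\begin{itemize}
\item every event that is a child of an event of $\rho_i$ has been executed,
\item every object born in epoch $i$ has settled, and
\item every loose operation of $\sigma^0$ on a lock born in epoch $i$ has been executed.
\end{itemize}
This is possible because there are finitely many nodes of epoch $i$, and at most two loose operations on each lock.
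By the first item every event gets an epoch, and we obtain an epoch function.

Now replace every $\rho_i$ by an equivalent factor of width at most $K$, using Proposition~\ref{prop:narrow}.
This does not change the values at the boundaries of epochs.
Enumerate every cluster in the order of the resulting run.
These enumerations have width at most $K$.

Let $x$ be born in epoch $i$.
Condition F1 holds, with $v_x$ the value of $x$ after $\rho_{i+1}$.
Condition F2 holds since $x$, if it is an object, had settled at that point.
Suppose that $x$ is a lock.
Every operation on $x$ after $\rho_{i+1}$ is an end of an inner section of $\sigma^0$.
This section lies in one block, hence in one epoch, and so in one cluster.
If $v_x=\held$, the first such operation would be a release matching an acquisition from an earlier epoch, so there is none.
If $v_x=\free$, the operations come in matching pairs, each pair within one cluster.
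This gives F3.
It also shows that $x$ is not ultimately held if $v_x=\free$, so F4 follows from Lemma~\ref{lem:fair}.
\end{proof}

\section{Recognizing limit configurations}\label{sec:automaton}

\begin{proposition}\label{prop:automaton}
One can construct a nondeterministic B\"uchi tree automaton $\widehat\Bb$ that accepts an unfolding if and only if it is the limit configuration of a fair run.
The construction takes time polynomial in $|\Ss|$, $|T|$ and $2^{K(1+r+d|V|^2)}$.
\end{proposition}
\begin{proof}
The automaton guesses an epoch function and a schedule.
A \emph{summary} at a node $\nu$ assigns to every variable of $\nu$ a partial map on the values of its resource.
The summary of a sequence of events gives the effect of its projections.
Summaries compose componentwise.
The state at $\nu$ contains:
\begin{itemize}
\item a bit telling whether $\nu$ is an anchor, set at the root; these bits determine the epochs;
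\item for every variable $x$, a value $v(x)$ and an \emph{age}, which is the number of epochs since the birth of the resource, truncated at $2$;
\item two lists $\Lambda_0(\nu)$ and $\Lambda_1(\nu)$, each of at most $K$ summaries.
\end{itemize}
The value $v(x)$ is guessed where the resource is born and then passed down, and the age is maintained in the obvious way.
Observe that the events of epoch $e(\nu)+j$ below $\nu$ lie in one cluster, for $j=0,1$.
The list $\Lambda_j(\nu)$ is meant to summarize the visits to $\nu$ in the enumeration of this cluster.

The \emph{sources} of $\Lambda_j(\nu)$ are the lists $\Lambda_j(\nu')$ of the children $\nu'$ that are not anchors and, if $j=1$, the lists $\Lambda_0(\nu')$ of the children that are anchors.
Summaries from the right child of $\spawn{q,\theta}$ are translated along $\theta$: new variables are dropped, and variables that are not passed get the identity.
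A transition must obtain $\Lambda_j(\nu)$ as follows.
It interleaves the sources, keeping the order of each.
If $j=0$ and $\nu$ is an event, it puts the summary of $\nu$ in front.
Then it cuts the resulting list into at most $K$ non-empty intervals, and composes the summaries in each.
In particular, both lists are empty at a leaf.

The automaton also makes four checks.
\begin{enumerate}
\item If the resource of $x$ is born at $\nu$, the composition of $\Lambda_0(\nu)\Lambda_1(\nu)$ maps its initial value to $v(x)$.
\item If the event $\nu$ uses a variable $x$ of age $2$, then either $x$ is an object and the letters applied to it are in $\Loop(v(x))$, or $x$ is a lock and $v(x)=\free$.
\item If $\nu$ is an anchor and $x$ is a lock of age at least $1$ with $v(x)=\free$, then on $x$ the composition of $\Lambda_1(\nu)$ maps $\free$ to $\free$.
\item If $\nu$ is a leaf, every rule for its head is some $\get{x}$ with $v(x)=\held$.
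\end{enumerate}
The B\"uchi condition asks for infinitely many anchors on every infinite path.
By K\"onig's lemma, it holds exactly when all epochs are finite.

Suppose that $\tau$ is the limit configuration of a fair run.
Take the epoch function and the schedule of width at most $K$ from Lemma~\ref{lem:limit}, and give the states their intended meaning.
A visit to $\nu$ is a concatenation of visits to its children, preceded by $\nu$ in the case of the first visit in the cluster containing $\nu$.
So the transitions are respected.
The checks follow from F1--F4.

Conversely, take an accepting run of the automaton.
Its bits define an epoch function.
Fix an epoch $i$.
Going upwards through the finitely many nodes of epochs $i$ and $i-1$, perform the interleavings and cuts of the transitions on actual sequences of events.
By induction, each list $\Lambda_j(\nu)$ with $e(\nu)+j=i$ is the list of summaries of sequences whose concatenation enumerates the events of epoch $i$ below $\nu$, ancestors first.
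The lists $\Lambda_1$ of the anchors and the list $\Lambda_0$ of the root thus give a schedule.
As transitions keep the order of each source, the enumeration built at $\nu$ is the restriction of the schedule to the events below $\nu$.

Hence check~1 gives F1, with $v_x=v(x)$.
Check~2 gives F2, and F3 for held locks.
Suppose that a cluster uses an old lock.
Its anchor has a greater epoch than the node where the lock is born, so it lies between this node and an event using the lock.
The lock is therefore visible at the anchor, with age at least $1$, and check~3 gives the rest of F3.
Check~4 is F4.
We conclude by Lemma~\ref{lem:limit}.

There are at most $9^r(|V|+1)^{d|V|}$ summaries at a node, and $2^{O(K)}$ ways to interleave and cut the sources.
This gives the bound.
\end{proof}

For the stacks we use a result from~\cite[Section~5]{MMW23}.
A pushdown tree automaton is \emph{right-resetting} if it empties its stack whenever it moves to a right child.
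For such an automaton of size $n$, with a parity condition over $m$ priorities, the fixpoint algorithm given there decides emptiness in time $n^{O(m)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The unfoldings of $\Ss$ are recognized by a right-resetting pushdown tree automaton of polynomial size, with a trivial acceptance condition, that simulates the automata $\Aa_p$ along left paths.
Take its product with $\widehat\Bb$ and $\Bb$.
The B\"uchi condition is merged into the parity condition as usual: the product remembers the highest priority since the last B\"uchi state and outputs it at the next one, and it outputs a low odd priority elsewhere.
The product is right-resetting, and it is non-empty exactly when the instance is positive.

The number $K$ is at most exponential in the size of the input, so the emptiness test takes doubly exponential time.
If $T$, $c$, $g$ and $d$ are fixed then $K=O(r+1)$, so $\widehat\Bb$ has size polynomial in $|\Ss|$ and $2^{r^2}$.
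This gives the \EXPTIME\ and \PTIME\ bounds.

\EXPTIME-hardness holds already for nested DLSS~\cite{MMW23}, where $c=1$ and $g=d=0$.
Hardness for 2-\EXPTIME\ is Proposition~\ref{prop:hard} in the appendix.
\end{proof}

\section{Conclusions}

We have shown that lock-sharing systems remain decidable, for all regular properties of fair runs, when they are extended with tame shared objects and with bounded chains of global locks.
Each of the four conditions of the result is necessary.
The decidable cases have a common explanation: every finite piece of a run can be rearranged to have bounded width, and epochs reduce infinite runs to finite pieces.

We do not know whether the double exponential is needed when the type is fixed and only the number of objects, or of global locks, grows.
Our classification is about deterministic, non-blocking types whose operations are available to all processes.
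It would be interesting to extend it to nondeterministic types, and to objects with access rights such as single-writer registers.

\appendix

\section{Lower bounds}

Both undecidability proofs reduce from the problem whether two context-free languages $L_1,L_2\subseteq\{0,1\}^*$ intersect.
When we say that a process applies a word over $\Gamma$ to an object, we mean that it performs the operations in turn, and halts in a failure state at the first unexpected response.
It then keeps the locks that it holds.

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Let $p,q,w,u$ witness that $T$ is not tame.
Consider the automaton $T\times T$, in which a letter acts on both components, and the strongly connected component $C$ of $(p,q)$.
Let $A$ be the set of letters on edges inside $C$, so $\lett(w)\subseteq A$.
The pair $(p,q)\cdot u$ is undefined, or it is on the diagonal while $p\ne q$.
In both cases it is not in $C$.

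As $C$ is strongly connected, every state of $C$ can be driven out of $C$ by a word over $A$.
Treating the states one after another, we obtain a word over $A$ that labels no path inside $C$.
A shortest such word has at least two letters.
So it is of the form $yx$, where each of $y$ and $x$ labels a path inside $C$.
By strong connectivity some word $a=xzy$ labels a path inside $C$, say from $s_1$ to $s_2$, and some word $b$ leads from $s_2$ back to $s_1$.
The word $aa$ contains $yx$, so it labels no path inside $C$.

A \emph{checker} consists of two pairs of objects, initialized to $s_1$ and $s_2$.
The command $\alpha$ applies $a$ to the first pair and $b$ to the second.
The command $\beta$ applies $b$ to the first pair and $a$ to the second.
For $\xi\in\{\alpha,\beta\}^*$ we have:
\begin{quote}
$\alpha\beta\,\xi\,\alpha\beta$ is legal and restores the initial values if and only if $\xi\in(\alpha\beta)^*$.
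\end{quote}
The right-to-left implication is clear.
For the converse, both pairs stay inside $C$.
The first pair then excludes the factor $\alpha\alpha$, and the second excludes $\beta\beta$.

To test final values we keep $|V|$ replicas of every object, and apply the same letters to all of them.
By minimality of $T$, for any two values $v\neq v'$ there is a word that is legal from $v$ and not from $v'$.
To test that the common value of the replicas is $v$, we apply one such word for each $v'\ne v$, to separate replicas.

We use four checkers, indexed by the sets $\{0\}$, $\{1\}$, $\{\$\}$ and $\{0,1,\$\}$.
For a letter $i$, the command $\alpha_i$ executes $\alpha$ on the two checkers whose index contains $i$, and similarly for $\beta_i$.
A sequence of such commands induces a word of $(\alpha\beta)^*$ on all four checkers exactly when it belongs to $(\alpha_0\beta_0+\alpha_1\beta_1+\alpha_\$\beta_\$)^*$.

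The initial process $P$ initializes the objects, executes $\alpha\beta$ on every checker, and spawns $Q$.
Then $P$ generates a word of $L_1\$$, and executes $\alpha_i$ for each letter $i$.
Process $Q$ does the same with $L_2\$$ and $\beta_i$.
Each process produces $\$$ only after a word of its language.
Every command is executed in a section of the unique lock, so commands do not interleave.
At the end $P$ takes the lock for good, executes $\alpha\beta$ on every checker, tests that all objects are back to the values it gave them at the start, and enters its target state.

If $P$ reaches the target then both processes have produced the same word, including $\$$, so $L_1\cap L_2\ne\emptyset$.
Conversely, a common word gives a run in which the processes take turns and both terminate.
This run is fair.
\end{proof}

The remaining reductions share two gadgets.
The first is a \emph{list of cells} for a context-free grammar in Chomsky normal form.
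Every nonterminal is a finite-state process with a left and a right tuple of variables.
For a rule $X\to YZ$, process $X$ spawns an auxiliary process with a fresh middle tuple.
This process initializes the tuple if needed, and spawns $Y$ on the left and middle tuples and $Z$ on the middle and right ones.
For a rule $X\to a$, process $X$ becomes a \emph{cell} labeled $a$.
If the spawning terminates then the cells spell a word of the grammar, and every word can be obtained.
Two consecutive cells share a tuple of local resources that no other cell sees.
Further resources can be passed to all cells.

The second gadget is a \emph{flag}.
It has two procedures, \emph{signal} and \emph{wait}, each called once.
Both can be completed if the signal comes first, and not if the wait comes first.
A local object of any type with at least two values provides a flag.
Indeed, by minimality the response to some operation $o$ is not the same for all values.
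As all values are reachable, there is a transition, from $v$ to $v'$ on some operation $o'$, along which this response changes.
The object is initialized to $v$.
To signal is to perform $o'$.
To wait is to perform $o$, and to halt in failure unless the response is that of $v'$.

In both reductions the objective says that the tree is finite and that every process has reached the end of its code without failure.
We call such runs \emph{successful}.
They are fair.

\begin{proof}[Proof of Theorem~\ref{thm:usage}]
The initial process spawns two lists of cells, for the languages $L_1\$\#$ and $L_2\$\#$.
Name the cells of the first list $X_1,X_3,\dots$ and those of the second $X_2,X_4,\dots$.
Context-free languages are closed under rational transductions, so we may assume that every cell knows its position modulo $6$, and whether it is the first, second or last of its list.

All cells see the \emph{working locks} $t_0,t_1,t_2$, and $\ell_{k,a}$ for $k\in\{0,1\}$ and $a\in\{0,1,\$,\#\}$.
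These can be declared global, or be local locks of the initial process.
Cell $X_i$ needs $t_{i\bmod 3}$.
In addition, a cell $X_{2j-1}$ labeled $a$ needs $\ell_{j\bmod 2,\,a}$, and a cell $X_{2j}$ labeled $a$ needs all $\ell_{j\bmod 2,\,b}$ with $b\neq a$.
Neighbors in a list share one flag in each direction.
Two more local flags go from $X_1$ to $X_2$ and from $X_2$ to $X_3$.
Cell $X_i$ does the following, skipping the flags of cells that do not exist:
\begin{enumerate}
\item wait for the flag from $X_{i-2}$, and also for the flag from $X_{i-1}$ if $i\in\{2,3\}$;
\item acquire the working locks that it needs;
\item signal all its outgoing flags;
\item wait for the flag from $X_{i+2}$;
\item release the working locks in reverse order.
\end{enumerate}

Suppose that the two lists spell the same word.
Execute steps 1--3 of $X_1$ and $X_2$.
Then, for $i=1,2,\dots$, execute steps 1--3 of $X_{i+2}$, if it exists, and steps 4--5 of $X_i$.
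Every wait follows its signal.
When $X_{i+2}$ acquires its working locks, only $X_i$ and $X_{i+1}$ hold any, and theirs are different.
So the run is successful.

Conversely, take a successful run.
Let $s_i$ be the time at which $X_i$ completes step~2, and $e_i$ the time at which it begins step~5.
The flags give $s_1<s_2<s_3$, and $s_i<s_{i+2}<e_i$ whenever $X_{i+2}$ exists.
Let $n$ be the length of the shorter list.
Suppose that $s_i<s_{i+1}$ and $i+3\le 2n$.
Then $s_i<s_{i+3}$.
Since $X_i$ and $X_{i+3}$ need a common lock, we get $e_i<s_{i+3}$, and hence $s_{i+2}<s_{i+3}$.
By induction $s_1<s_2<\dots<s_{2n}$.
So for $j<n$ we have $s_{2j-1}<s_{2j}<s_{2j+1}<e_{2j-1}$.
The cells $X_{2j-1}$ and $X_{2j}$ hold their working locks at the same time, so they have the same label.
The first $n-1$ letters include the $\$$ of the shorter word.
Thus the two words are equal, and $L_1\cap L_2\neq\emptyset$.

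It remains to implement the flags in each case of the theorem.
For (b) we use local objects as above.
The system is then nested, and the working locks can be of either kind.

For (a) with $k'$ local, a flag is a local lock $y$.
To signal is to execute $\get{y};\rel{y}$.
To wait is to execute $\get{y}$ and keep the lock forever.
The only crossings are those of working locks with the lock taken in step~4.
We give the working locks kind $k$.

For (a) with $k$ local and $k'$ global, the working locks are global, and a flag is again a local lock $y$.
Now a cell acquires the locks of its outgoing flags as soon as it starts.
In step~3 it signals by releasing them, in reverse order.
To wait is to execute $\get{y};\rel{y}$.
This is correct provided that all the initial acquisitions precede all the waits.
To ensure this we use a local lock $h$ and a global lock $f$.
The initial process acquires $h$, spawns the lists, acquires $f$ for good, and releases $h$.
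Every cell executes $\get{f};\rel{f};\get{h};\rel{h}$ after its initial acquisitions and before step~1.
In a successful run all cells pass $f$ before the initial process acquires it, and they pass $h$ only afterwards.
Conversely, this phase can always be scheduled before the run described above.
The only crossings are that of $h$ with $f$, and those of flags with working locks.

In both implementations for (a), chains have at most two sections.
\end{proof}

\begin{proposition}\label{prop:hard}
The verification problem over tame types is 2-\EXPTIME-hard, even for finite-state processes without locks.
\end{proposition}
\begin{proof}
We reduce from acceptance by an alternating Turing machine with binary branching that works in space $\ell=2^n$, with $n$ in unary.
Its configurations are words of length $\ell$ over an alphabet $\Delta$.

The type has values $\mathit{start}$, which is initial, $\mathit{dead}$, and triples $(\pi,k,a)$.
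Here $\pi$ is one of the first $n+1$ primes, $k$ is a residue modulo $\pi$, and $a\in\Delta\cup\{-\}$.
The operations are:
\begin{itemize}
\item $\mathit{init}_\pi$, which takes $\mathit{start}$ to $(\pi,0,-)$;
\item $\mathit{send}_b$ for $b\in\Delta$, which takes $(\pi,k,a)$ to $(\pi,k,b)$;
\item $\mathit{recv}_b$ for $b\in\Delta$, which takes $(\pi,k,a)$ to $(\pi,k+1,-)$ if $a=b$, and to $(\pi,k,-)$ otherwise;
\item $\mathit{read}$, which takes $(\pi,k,a)$ to $\mathit{dead}$ and responds $k$.
\end{itemize}
All other transitions go to $\mathit{dead}$, and all other responses are a default one.
This type is minimal and has polynomial size.

To see that it is tame, let a non-empty word $w$ fix $p$ and $q$.
If $w$ contains $\mathit{init}$ or $\mathit{read}$ then $p=q=\mathit{dead}$, and every letter of $w$ is a self-loop there.
Otherwise $w$ consists of letters $\mathit{send}$ and $\mathit{recv}$, which are always legal, and neither $p$ nor $q$ is $\mathit{start}$.
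These letters fix $\mathit{dead}$, and take triples to triples with the same prime.
If $p$ and $q$ are triples with the same prime, then they have the same third component, as both are fixed by $w$.
So these letters preserve the difference of their residues.

A \emph{channel} consists of $n+1$ local objects, initialized with the different primes.
Operations are applied to all of them in a single access.
Suppose that at most $\ell$ sends and exactly $\ell$ receives have been performed on a channel, and that $\mathit{read}$ then returns $\ell$ modulo every prime.
The product of the primes exceeds $\ell$.
So every $\mathit{recv}_b$ came directly after a $\mathit{send}_b$, and the received word equals the sent one.

Consider the triples $(C,C_1,C_2)$ of configurations such that either $C$ is universal with successors $C_1,C_2$, or $C$ is existential and $C_1=C_2$ is a successor.
As words over $\Delta^3$, they are the words of length $\ell$ in a regular language with an automaton of polynomial size.
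So they are generated by a grammar of polynomial size.
The same holds for the accepting configurations and for the initial one.

A process $\mathit{step}$ has an input channel.
It may spawn a list of cells for an accepting configuration.
Alternatively, it creates two output channels through an auxiliary spawn, starts a copy of $\mathit{step}$ on each, and spawns a list of cells for a triple.
In every list the cells act from left to right, which is enforced by flags.
A cell labeled $(a,a_1,a_2)$ receives $a$ on the input channel, and sends $a_1$ and $a_2$ on the output channels.
A cell of an accepting configuration only receives.
The last cell then reads the input channel, and fails unless it gets $\ell$ modulo every prime.
The initial process creates one channel, starts $\mathit{step}$ on it, and spawns a list that sends the initial configuration.

In a successful run every list that receives gets exactly the configuration sent to it.
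So the copies of $\mathit{step}$ form a finite accepting computation tree of the machine.
Conversely, given such a tree, spawn all the cells first.
Then for $j=1,\dots,\ell$ run the $j$-th cells of all lists, parents before children.
On every channel each send is directly followed by the matching receive, so the run is successful.
\end{proof}

\end{document}
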